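\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\En}{\mathcal E}
\newcommand{\Zo}{\mathcal T}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Matrix product approximation of Laughlin states]{Matrix product approximation of Laughlin states from mixtures of permanental processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Laughlin state of $N$ particles at filling $1/q$ is a matrix product state whose bond space is the Fock space of a free boson. In computations this space is cut off at a finite level. We bound the resulting error for every $q\ge2$. On the sphere the required level is exactly of order $N$: level $CN$ leaves an error at most $e^{-\sqrt N}$, whereas at level $cN$ the truncated vector has norm at most $e^{-N}$. Bond dimension $e^{O(\sqrt N)}$ therefore suffices. The same estimate controls the tail of the entanglement spectrum and all R\'enyi entropies of order below one. For the planar droplet we determine the required level up to a factor $\log N$. The proofs start by integrating over the angles, which makes the moduli of the particles conditionally independent.
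\end{abstract}

\maketitle

\section{Introduction}

Laughlin's wave function \cite{La}, with its version on the sphere due to Haldane \cite{Ha}, is the basic model of the fractional quantum Hall effect. Its squared modulus is the density of a two-dimensional Coulomb gas at $\beta=2q$. For $q=1$ the gas is determinantal. For $q\ge2$ no such structure is known, and exact computations rely on expansions with exponentially many terms, see Di Francesco, Gaudin, Itzykson and Lesage \cite{DGIL}, and T\'ellez and Forrester \cite{TF}.

A different method grew out of the conformal blocks of Moore and Read \cite{MR}. Zaletel and Mong \cite{ZM} wrote the Laughlin state as a matrix product state (MPS) with an infinite-dimensional bond space, see also Dubail, Read and Rezayi \cite{DRR2}. This space is graded by a \emph{level}, and in practice the levels above some $P$ are discarded. Numerical work \cite{ZM,EPRB} indicates that $P$ should grow like the square of the length of the cut, and hence the bond dimension exponentially in that length. This agrees with the relation between the mean level and the Hall viscosity found by Park and Haldane \cite{PH}. For $N$ particles on a sphere or in a disc it predicts a description of size $e^{O(\sqrt N)}$.

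To our knowledge this prediction has not been proved. Schraven and Warzel \cite{SW} recently gave a rigorous treatment of the infinite MPS, and deduced an entanglement gap and exponential clustering on thin cylinders, a regime studied earlier by Jansen, Lieb and Seiler \cite{JLS}. There the length of the cut stays bounded. An MPS indexed by particles was considered by Iblisdir, Latorre and Or\'us \cite{ILO}, and has exponential size.

General results on entanglement do not decide the question. A bound on the von Neumann entropy does not imply approximability by an MPS \cite{SWVC}. A bound on a R\'enyi entropy of order $\alpha<1$ does \cite{VC}, but such bounds are more delicate: Kuwahara \cite{Ku} has shown that the R\'enyi area law conjecture fails for $\alpha<1$ in high dimensions. For filled Landau levels they follow from the work of Charles and Estienne \cite{CE} and of Leschke, Sobolev and Spitzer \cite{LSS}. The recent area law and tensor network approximation in two dimensions \cite{O1,O2} concern gapped lattice Hamiltonians of finite range, and do not cover states in a Landau level.

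Here we prove the prediction on the sphere, and up to a logarithm in the plane. We assume no spectral gap and no decay of correlations, and $q$ may be arbitrarily large. The starting idea is that of Kostlan \cite{Kos}, which Akemann, Ipsen and Strahov \cite{AIS} developed for products of complex and quaternion matrices. Integration over the angles removes all cross terms and leaves a permanent, so that the moduli become independent. In \cite{AIS} the parameters of these independent variables are known, and they yield hole and overcrowding estimates for the gas. For $q\ge2$ the parameters are random: they are the occupied orbitals, and the level is one of their partial sums. We use the correspondence in the opposite direction, and turn estimates for the gas into tail bounds for the level.

All results are stated in Section \ref{S2}, and the remaining sections contain the proofs. Section \ref{S3} collects exact identities. In Section \ref{S4} we bound the electrostatic energy of an arbitrary subset of the sphere, and in Section \ref{S5} we deduce the main exponential estimate. Section \ref{S6} draws the consequences on the sphere, Section \ref{S7} treats the plane, and Section \ref{S8} shows that low levels do not suffice.

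\section{Laughlin states and their truncations}\label{S2}

\subsection{Definition of the state}
Fix integers $q\ge2$ and $N\ge2$, and set $M=q(N-1)$. The letters $c,C$ denote positive constants that depend only on $q$. Write
\[
\Delta(z)^q=\prod_{i<j}(z_j-z_i)^q=\sum_{m\in\{0,\dots,M\}^N}b_m\,z_1^{m_1}\cdots z_N^{m_N}.
\]
With $\theta=\arg z$ and $u=|z|^2/(1+|z|^2)$, we consider the two weights
\[
d\omega=(1-u)^M\,du\,\frac{d\theta}{2\pi}\quad\text{(sphere)},\qquad
d\omega=e^{-|z|^2}\,\frac{d^2z}{\pi}\quad\text{(plane)}.
\]
Their moments $w_l=\int|z|^{2l}d\omega$ equal $\big[(M+1)\binom Ml\big]^{-1}$ and $l!$, respectively. The \emph{Laughlin state} is the unit vector $\Psi=Z^{-1/2}\Delta^q$ in $L^2(\omega^{\otimes N})$. It describes fermions for odd $q$ and bosons for even $q$. The functions $z^l/\sqrt{w_l}$, $0\le l\le M$, are the \emph{orbitals}, and the probability measure $|\Psi|^2d\omega^{\otimes N}$ is the \emph{gas}.

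\subsection{The moduli as a mixture of permanental processes}
Let $m$ be a random vector with
\begin{equation}\label{lawm}
\Pr\{m\}=Z^{-1}b_m^2\prod_{i}w_{m_i}.
\end{equation}
Its increasing rearrangement $\lambda_1\le\dots\le\lambda_N$ is the outcome of measuring which orbitals are occupied in $\Psi$. Given $m$, let $r_1,\dots,r_N$ be independent, with $r_i$ distributed as $|z|$ under $|z|^{2m_i}d\omega/w_{m_i}$. In the plane $r_i^2$ is a $\mathrm{Gamma}(m_i+1,1)$ variable. On the sphere $u_i=r_i^2/(1+r_i^2)$ is a $\mathrm{Beta}(m_i+1,M-m_i+1)$ variable. Given only $\lambda$, the vector $r$ has the permanental density $\frac1{N!}\per[r_i^{2\lambda_j}/w_{\lambda_j}]$.

\begin{prop}\label{Kostlan}
For every measurable $F\ge0$ and every bounded real function $s$,
\[
\E\Big[F(r)\,e^{\sum_i s(r_i)m_i}\Big]
=\int F(|z_1|,\dots,|z_N|)\,\big|\Psi\big(e^{s(|z_1|)/2}z_1,\dots,e^{s(|z_N|)/2}z_N\big)\big|^2d\omega^{\otimes N}.
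\]
In particular, $r$ has the law of the moduli of the gas.
\end{prop}

The case $s=0$ is known, see Dubach \cite{Du}. We use $\E$ and $\Pr$ both for $(m,r)$ and for the gas.

\subsection{The matrix product representation}
We recall the construction of \cite{ZM}. Let $\mathcal F=\C[p_1,p_2,\dots]$, where $p_j$ has degree, or \emph{level}, $j$. The formula
\[
\sum_{e\in\mathbb Z}z^e\,V_eF=\exp\Big(\sum_{j\ge1}\frac{z^jp_j}{j}\Big)F(p_1-qz^{-1},p_2-qz^{-2},\dots)
\]
defines operators $V_e$ that raise the level by $e$. Apply this series to $1$ with $z=z_1,\dots,z_N$ in turn. The constant term of the result is $\prod_{i<j}(1-z_i/z_j)^q$, so that
\begin{equation}\label{vertex}
b_m=\text{constant term of }\ V_{m_N-q(N-1)}\cdots V_{m_2-q}V_{m_1}1 .
\end{equation}
On $\C^{N+1}\otimes\mathcal F$ put $A_l(e_k\otimes F)=\sqrt{w_l}\,e_{k+1}\otimes V_{l-qk}F$ for $0\le k\le N$, with $e_{N+1}=0$. By \eqref{vertex}, the amplitude in $\Psi$ of the occupation numbers $n_0,\dots,n_M$ is the coefficient of $e_N\otimes1$ in
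\[
\sqrt{\frac{N!}{Z}}\ \frac{A_M^{n_M}}{\sqrt{n_M!}}\cdots\frac{A_0^{n_0}}{\sqrt{n_0!}}\,(e_0\otimes1).
\]
The \emph{truncation} $\Psi_P$ is obtained by compressing every $V_e$ to the levels at most $P$. It is not renormalised. After $k$ operators have acted, the level is
\[
d_k=\lambda_1+\dots+\lambda_k-q\binom k2 .
\]
Thus the truncation deletes the configurations with $d_*:=\max_kd_k>P$ and leaves the other amplitudes unchanged. Hence
\begin{equation}\label{error}
\|\Psi-\Psi_P\|^2=1-\|\Psi_P\|^2=\Pr\{d_*>P\}.
\end{equation}
The number $p(d)$ of partitions of $d$ satisfies
\begin{equation}\label{euler}
\sum_{d\ge0}p(d)e^{-sd}=\prod_{j\ge1}(1-e^{-sj})^{-1}\le e^{\pi^2/6s},\qquad s>0 .
\end{equation}
Consequently $\Psi_P$ is an MPS of bond dimension at most $(N+1)e^{\pi\sqrt{2P/3}}$.

\subsection{The truncation error on the sphere}
Our main result is the following.

\begin{thm}\label{Sphere}
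On the sphere the following bounds hold for all $N\ge2$ and $P\ge1$.\\
A) (High levels suffice.)
\[
\|\Psi-\Psi_P\|^2\le\exp\big\{C\sqrt N-cP/\sqrt N\big\}.
\]
B) (Low levels do not suffice.)
\[
\|\Psi_P\|^2\le(CP/N)^{(q-1)N/2}.
\]
\end{thm}

\begin{cor}\label{Cor}
For $0<\varepsilon<1$, the Laughlin state on the sphere lies within distance $\varepsilon$ of an explicit MPS of bond dimension at most
\[
\exp\big\{C\sqrt N+CN^{1/4}\sqrt{\log(1/\varepsilon)}\big\}.
\]
The partition function $Z$ of the gas can be computed with relative error $e^{-\sqrt N}$ in $e^{C\sqrt N}$ arithmetic operations.
\end{cor}

\subsection{Exponential moments and the entanglement spectrum}
For $I\subset\{1,\dots,N\}$ put $d(I)=\sum_{i\in I}m_i-q\binom{|I|}2$, and for real $t$ put
\begin{equation}\label{defh}
h_t(I)=d(I)+\frac{(q|I|-t)^2}{2q}=\frac{t^2}{2q}+\sum_{i\in I}\Big(m_i+\frac q2-t\Big).
\end{equation}
This is the energy of a chiral boson at level $d(I)$ and charge $|I|-t/q$. The cap $\{u<a\}$ covers a fraction $a$ of the sphere. At unit particle density we measure the length of its boundary by
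\[
L_a=1+\sqrt{Na(1-a)} .
\]

\begin{thm}\label{Moment}
On the sphere, for $0<a<1$ and $t=qNa$,
\[
\E\exp\Big\{\frac{c}{L_a}\,h_t\big(\{i:u_i<a\}\big)\Big\}\le e^{CL_a}.
\]
\end{thm}

Let $\rho$ be the reduced density matrix of $\Psi$ for one of the two standard cuts. The \emph{real-space cut} keeps the particles in the cap $\{u<a\}$. The \emph{orbital cut} keeps the orbitals $0,\dots,l$, and for it we set $a=(l+q/2)/(qN)$. Let $\rho_1\ge\rho_2\ge\cdots$ be the eigenvalues of $\rho$, and let $S_\alpha=(1-\alpha)^{-1}\log\Tr\rho^\alpha$.

\begin{thm}\label{Renyi}
On the sphere, for both cuts,
\[
S_\alpha\le\frac{CL_a}{\alpha}\quad(0<\alpha<1),\qquad
\rho_j\le\exp\Big\{-\frac{c(\log j)^2}{L_a}\Big\}\quad(\log j\ge CL_a).
\]
\end{thm}

\subsection{The truncation error in the plane}

\begin{thm}\label{Plane}
In the plane the following bounds hold for all $N\ge2$ and $P\ge1$.\\
A) (High levels suffice.) $\ \|\Psi-\Psi_P\|^2\le CN^{6q+1}e^{-P/2N}$.\\
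B) (Low levels do not suffice.) $\ \|\Psi_P\|^2\le(CP/N)^{(q-1)N/2}$.\\
In particular, bond dimension $\exp\{C\sqrt{N\log(N/\varepsilon)}\}$ suffices for error $\varepsilon$.
\end{thm}

\begin{rem}
1) Parts B show that the level truncation needs $P\ge cN$. They are not lower bounds on the bond dimension of an arbitrary MPS.\\
2) We have not removed the factor $\log N$ in the plane, because the argument of Section \ref{S4} does not apply at the edge of the droplet. Long cylinders are not treated here.\\
3) The proof of Theorem \ref{Renyi} also gives the operator inequality $\rho\le\exp\{CL_a-ch_t/L_a\}$. This is a one-sided form of the thermal edge picture of Kitaev and Preskill \cite{KP}, and of Li and Haldane \cite{LH}.
\end{rem}

\section{Exact identities}\label{S3}

\subsection{Proof of Proposition \ref{Kostlan}}
Fix the moduli $r_i=|z_i|$. Distinct monomials are orthogonal in the angles, so the angular mean of $|\Psi(e^{s(r_1)/2}z_1,\dots,e^{s(r_N)/2}z_N)|^2$ equals
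\[
Z^{-1}\sum_mb_m^2\prod_ir_i^{2m_i}e^{s(r_i)m_i}.
\]
Multiply by $F$, integrate over the moduli, and use \eqref{lawm}. \qed

\smallskip
This computation also identifies the law of $(m,r)$ with the joint spectral measure in $\Psi$ of the commuting operators $-i\partial/\partial\theta_j$ and $|z_j|$.

\subsection{Properties of the levels}
We always have $\sum_im_i=q\binom N2$. Also $d(I)\ge0$ for every $I$, because $\Delta^q$ is divisible by the $q$th power of the Vandermonde determinant of $(z_i)_{i\in I}$. Put $h(t)=\min_Ih_t(I)\ge0$.

\begin{lem}\label{Levels}
For all real $s,t$ and all $1\le k\le N$,
\begin{gather}
h(t)=\frac{t^2}{2q}-\sum_i\Big(t-m_i-\frac q2\Big)_+=\frac{(qN-t)^2}{2q}-\sum_i\Big(m_i+\frac q2-t\Big)_+,\label{h1}\\
d_k\le h(\lambda_k+q/2),\label{h2}\\
h(t)\le2h(s)+(s-t)^2/q.\label{h3}
\end{gather}
\end{lem}

\begin{proof}
A set $I$ minimises the last expression in \eqref{defh} if it includes all negative terms and no positive ones. This gives the first formula in \eqref{h1}, and the second follows from $\sum_i(m_i+q/2)=qN^2/2$. For $t=\lambda_k+q/2$, the indices of the $k$ smallest $m_i$ form a minimiser, which gives \eqref{h2}. Finally, $h(t)-t^2/2q$ is concave, so $h(t)+h(2s-t)-2h(s)\le(s-t)^2/q$. Since $h(2s-t)\ge0$, we obtain \eqref{h3}.
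\end{proof}

\section{The field energy of a subset of the sphere}\label{S4}

We need exponential moments of the energy in a ring of length $L$ and width one, with an exponent independent of $L$. The local laws of Armstrong and Serfaty \cite{AS} concern one square at a time, and combining $L$ squares by H\"older's inequality would lose a factor $L$. We therefore apply the screening idea of \cite{SS,AS} in many disjoint caps at once. Theorem \ref{Moment} is trivial for bounded $N$, so in Sections \ref{S4} and \ref{S5} we assume that $N$ is large.

\subsection{Electrostatic notation}
Let $\Sigma\subset\mathbb R^3$ be the round sphere of area $N$ and radius $R=\sqrt{N/4\pi}$, with stereographic coordinate $z$. Let $B(y,\ell)$ be the cap with centre $y$ and geodesic radius $\ell$. If $x,y$ have coordinates $z,z'$, then
\begin{equation}\label{chord}
|x-y|=\frac{2R\,|z-z'|}{\sqrt{(1+|z|^2)(1+|z'|^2)}} .
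\end{equation}
Hence the gas $x_1,\dots,x_N$ has density proportional to $e^{qW}$ with respect to area, where
\[
W=\sum_{i\ne j}g(x_i,x_j),\qquad g(x,y)=\log|x-y|,\qquad\nabla_x^2g=2\pi(\delta_y-1/N).
\]
For a function $\nu$ with zero integral put $\|\nu\|_*^2=-\frac1{2\pi}\iint g\,\nu\,\nu$. The principles of Thomson and Dirichlet state that
\begin{equation}\label{var}
\|\nu\|_*^2=\min_{\dv J=\nu}\int|J|^2=\max_\psi\Big(-2\int\psi\nu-\int|\nabla\psi|^2\Big).
\end{equation}

Let $\beta_x$ be the probability density proportional to $(1-\dist(x,\cdot))_+$. Place $x$ at $z=0$ and use \eqref{chord}, together with the fact that $\log|z-z'|$ has angular mean $\log\max(|z|,|z'|)$. This shows that $\int g(\cdot,y)\beta_x\ge g(x,y)-\kappa$ for a constant $\kappa=O(1/N)$, with equality if $\dist(x,y)\ge1$. Therefore
\[
f(x,y)=\iint g\,\beta_x\beta_y-g(x,y)+2\kappa
\]
is a nonnegative function of $s=\dist(x,y)$ that vanishes for $s\ge2$. Moreover, $f+\log s$ is bounded and Lipschitz on $(0,3]$, uniformly in $N$. With $\mu=\sum_i\beta_{x_i}$ we have
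\begin{equation}\label{W}
W=\iint g\,\mu\,\mu-\sum_{i\ne j}f(x_i,x_j)+\text{const}.
\end{equation}
Since $\int g(x,y)dy$ is constant, the density of the gas is proportional to $e^{-qH}$, where
\[
H=2\pi\|\mu-1\|_*^2+\sum_{i\ne j}f(x_i,x_j).
\]
Let $\nabla^2U=\mu-1$, $E=\nabla U$ and $\En(A)=\int_A|E|^2$, so that $\En(\Sigma)=\|\mu-1\|_*^2$. Let $n(A)$ be the number of particles in $A$. Testing $\dv E=\mu-1$ against a cutoff equal to one on $B(y,2)$ gives
\begin{equation}\label{count}
n(B(y,1))^2\le C\big(1+\En(B(y,3))\big).
\end{equation}

We use two elementary facts.

(F1) Let $\nu_k$ have zero integral and be supported in caps $O_k$ of radius $\varrho\le R$, and suppose these caps have bounded overlap. Then $\sum\nu_k=\dv J$ for a field $J$ supported in $\bigcup O_k$, with $\|J\|_2^2\le C\varrho^2\sum\|\nu_k\|_2^2$. To see this, solve the Neumann problem in each cap and apply the Poincar\'e inequality.

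(F2) Let $B$ be a cap or the whole sphere, and let $\sigma:B\to[\frac12,\frac32]$ have integer integral. Then $B$ splits into cells of $\sigma$-mass one and bounded diameter. To see this, cut $B$ into concentric zones of integer mass and of width comparable to one, and cut each zone along meridians.

\begin{prop}\label{Local}
If $A\subset\Sigma$ is covered by $\mathcal N\ge1$ caps of radius one, then $\E\,e^{c\En(A)}\le e^{C\mathcal N}$.
\end{prop}

\subsection{Resampling in disjoint caps}

\begin{lem}\label{Surgery}
For every sufficiently large $\Lambda$ there is $\ell_0\ge1$ with the following property. Let $\ell_0\le\ell_j\le R/10$, and let the caps $B(y_j,4\ell_j)$ be disjoint. Then the event
\[
\En(B(y_j,\ell_j))\ge\Lambda\ell_j^2\quad\text{and}\quad\En(B(y_j,4\ell_j))\le16\Lambda\ell_j^2\qquad\text{for all }j
\]
has probability at most $\exp\{-2\sum_j\ell_j^2\}$.
\end{lem}

\begin{proof}
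In this proof $C$ does not depend on $\Lambda$ or $\ell_0$. On the event, the pigeonhole principle provides integers $s_j\in[2\ell_j,3\ell_j]$ with
\begin{equation}\label{shell}
\En\big(\{x:|\dist(x,y_j)-s_j|\le10\}\big)\le C\Lambda\ell_j .
\end{equation}
There are at most $\prod(\ell_j+1)$ choices. Fix one, add \eqref{shell} to the event, and take a configuration in the event. Put $B_j=B(y_j,s_j)$ and $n_j=n(B_j)$. We shall lower $H$ by rearranging the particles inside each $B_j$.

\emph{Cutting off the field.} Let $\phi=\sum_j\min\{1,(s_j-\dist(\cdot,y_j))_+\}$, and let $\mu^{\rm out}$ be the sum of $\beta_{x_i}$ over the particles outside $\bigcup B_j$. Define
\begin{align*}
T&=\mu^{\rm out}+\sum_j1_{B_j}-1-\dv\big((1-\phi)E\big)\\
&=\mu^{\rm out}-(1-\phi)\mu+\sum_j1_{B_j}-\phi+\nabla\phi\cdot E .
\end{align*}
The second line shows that $T=\sum T_j$, with $T_j$ supported within distance one of $\partial B_j$. By \eqref{count} and \eqref{shell}, $\|T_j\|_2^2\le C\Lambda\ell_j$. Since also $T=\mu^{\rm out}-\mu+\sum1_{B_j}+\dv(\phi E)$, we have $\int T_j=|B_j|-n_j$.

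\emph{Spreading the boundary charge.} Fix $j$ and put $\varrho=\ell_j^{2/5}$. Cut the shell carrying $T_j$ into sectors $Q_k$ of length comparable to $\varrho$. For each sector choose a cap $D_k\subset B_j$ of radius $\varrho$ within distance $C\varrho$ of $Q_k$, and put
\[
\vartheta_j=\sum_k\frac{1_{D_k}}{|D_k|}\int_{Q_k}T_j .
\]
The Cauchy--Schwarz inequality gives $|\vartheta_j|\le C\varrho^{-3/2}(\Lambda\ell_j)^{1/2}=C\Lambda^{1/2}\ell_j^{-1/10}$. By (F1), $T_j-\vartheta_j=\dv J_j$ with $\|J_j\|_2^2\le C\Lambda\ell_j^{9/5}$. Choose $\ell_0\ge\Lambda$ so large that $|\vartheta_j|\le\frac12$ and $\|J_j\|_2\le\ell_j$. Then $\sigma_j=1_{B_j}-\vartheta_j$ takes values in $[\frac12,\frac32]$ on $B_j$, has integral $n_j$, and satisfies
\[
\mu^{\rm out}+\sum_j\sigma_j-1=\dv\Big((1-\phi)E+\sum_jJ_j\Big).
\]

\emph{Placing the new particles.} Split each $B_j$ into $n_j$ cells by (F2). Replace the particles in $B_j$ by independent points, one in each cell, with density $\sigma_j$ there. Let primes refer to the new configuration. The difference between $\beta_{x'}$ and the density of its cell is bounded and has zero integral. By (F1), these differences add up to $\sum\dv J_j'$ with $\|J'_j\|_2\le C\ell_j$. For large $\ell_0$, both $J_j$ and $J_j'$ are supported in $B(y_j,4\ell_j)$. Since $\phi=1$ on $B(y_j,\ell_j)$, formula \eqref{var} gives
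\[
\|\mu'-1\|_*^2\le\Big\|(1-\phi)E+\sum_j(J_j+J_j')\Big\|_2^2\le\|\mu-1\|_*^2-(\Lambda-C\sqrt\Lambda)\sum_j\ell_j^2 .
\]
By \eqref{count} and \eqref{shell}, at most $C\sqrt\Lambda\,\ell_j\le C\ell_j^2$ outside particles lie within distance two of $B_j$. So the terms $f$ that involve a new particle have total mean at most $C\sum\ell_j^2$. For large $\Lambda$, the mean of $H'$ is therefore at most $H-\Lambda\sum\ell_j^2$.

\emph{The probability.} Condition on the particles outside $\bigcup B_j$ and on the labels in each $B_j$. Restrict the conditional normalising integral to configurations with one particle in each cell. By Jensen's inequality it is at least
\[
\prod_jn_j!\,(2/3)^{n_j}\cdot\exp\Big\{-qH+q\Lambda\sum_j\ell_j^2\Big\}.
\]
Hence at every configuration of the event the conditional density is at most $\prod_j(3/2)^{n_j}e^{-q\Lambda\ell_j^2}/n_j!$. Integrate over $\prod B_j^{n_j}$ and use $(3|B_j|/2)^{n_j}/n_j!\le e^{C\ell_j^2}$. Summing over the $s_j$ gives the bound $\exp\{-(q\Lambda-C)\sum\ell_j^2\}$.
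\end{proof}

\subsection{Proof of Proposition \ref{Local}}
Split $\Sigma$ into $N$ cells by (F2), and put one uniform point in each. By (F1), the mean of $H$ is at most $CN$. Jensen's inequality gives $\int e^{-qH}\ge N!\,e^{-CN}$, and so
\begin{equation}\label{global}
\E\,e^{\En(\Sigma)}\le\E\,e^{qH}\le N^Ne^{CN}/N!\le e^{C_0N}.
\end{equation}
Fix $\Lambda\ge800\pi C_0$ and $\ell_0$ as in Lemma \ref{Surgery}, and let $c=1/(256\Lambda)$. By \eqref{global}, the event $\En(\Sigma)\ge\Lambda R^2/100$ contributes at most $e^{C_0N-\Lambda R^2/200}\le1$ to $\E e^{c\En(A)}$.

Now work outside this event. For each of the $\mathcal N$ centres $y$, let $\ell(y)$ be the largest $\ell\in\{\ell_0,2\ell_0,4\ell_0,\dots\}$ with $\En(B(y,\ell))\ge\Lambda\ell^2$, if there is one. Then $\ell(y)<R/10$. If there is none, then $\En(B(y,1))\le\Lambda\ell_0^2$. Go through the other centres in order of decreasing $\ell(y)$, and keep $y$ if $B(y,4\ell(y))$ is disjoint from the corresponding caps already kept. This gives a family $(y_j,\ell_j)$ such that the caps $B(y_j,16\ell_j)$ cover the unit caps around all these centres. By the maximality of $\ell_j$, the event of Lemma \ref{Surgery} occurs for this family, and
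\[
\En(A)\le\Lambda\ell_0^2\,\mathcal N+256\Lambda\sum_j\ell_j^2 .
\]
Summing over all possible families, we find
\[
\E\,e^{c\En(A)}\le1+e^{C\mathcal N}\Big(1+\sum_{k\ge0}e^{-4^k\ell_0^2}\Big)^{\mathcal N}.
\]
The proposition follows. \qed

\section{Exponential moments of the level}\label{S5}

In this section we prove Theorem \ref{Moment}. The rotation $z\mapsto1/z$ replaces $(m_i,u_i)$ by $(M-m_i,1-u_i)$ and preserves their law. It leaves $h_t(I)$ unchanged if we also replace $t$ by $qN-t$ and $I$ by its complement. We may therefore assume $a\le\frac12$. Until the last paragraph we also assume that $L=\sqrt{Na}$ exceeds a large constant. Then $L$ is comparable to $L_a$.

\subsection{A radial deformation}
Fix a smooth nonincreasing $\chi_0$ with $\chi_0=0$ on $[1,\infty)$ and $\chi_0(s)+\chi_0(-s)=1$. For a small constant $\delta$, chosen below, put
\[
\epsilon=\frac LN,\qquad\chi(u)=\chi_0\Big(\frac{u-a}\epsilon\Big),\qquad\tau=\frac\delta L,\qquad\Theta z=e^{\tau\chi(u)/2}z .
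\]
Note that $\int_0^1\chi=a$. The ring $\Zo=\{|u-a|\le\epsilon\}$ has length of order $L$ and width of order one. The cap $\Omega=\{u\le a+\epsilon\}$ has radius of order $L$. Let $\Zo^+$ and $\Omega^+$ be their $20$-neighbourhoods, and set
\[
X=\delta L+\delta\,\En(\Zo^+)+\tau\,\En(\Omega^+),\qquad K(z,z')=\log\frac{|\Theta z-\Theta z'|}{|z-z'|}.
\]

\begin{lem}\label{Deform}
For all small $\delta$ and every configuration of distinct points,
\[
q\sum_{i\ne j}K(z_i,z_j)+\tau\Big(\frac q2-t\Big)\sum_i\chi(u_i)+\frac{\tau t^2}{2q}\le C_1X,
\]
where $C_1$ does not depend on $\delta$.
\end{lem}

This is a transport estimate of the kind used by Lebl\'e and Serfaty \cite{LS}.

\begin{proof}
The map $\Theta$ changes $\log|z|$ by $\tau\chi/2$. The gradient of this function is $O(\tau)$ on $\Zo$ and zero elsewhere. Since $\Zo$ is at distance $O(L)$ from the pole, the singular values of the differential of $\Theta$ are $1+O(\tau1_\Omega+\delta1_\Zo)$. Thus $\Theta$ is a diffeomorphism of $\Sigma$ that preserves the order of the moduli. Put
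\[
\eta_i=\tau\,1\{\dist(x_i,\Omega)\le10\}+\delta\,1\{\dist(x_i,\Zo)\le10\}.
\]
On $B(x_i,3)$ the map changes distances and areas by factors $1+O(\eta_i)$. Grouping the particles into unit caps of bounded overlap and using \eqref{count}, we get
\begin{equation}\label{sum}
\sum_i\eta_i\Big(n(B(x_i,2))+\En(B(x_i,2))^{1/2}\Big)\le CX .
\end{equation}
In particular $\sum\eta_i\le CX$. The properties of $f$ now give
\begin{equation}\label{short}
\sum_{i\ne j}f(\Theta x_i,\Theta x_j)\ge\sum_{i\ne j}f(x_i,x_j)-CX .
\end{equation}

Let $\mu'=\sum\beta_{\Theta x_i}$, and let $\sigma$ be the density of the image of area under $\Theta$. The function $\nu_i=(\beta_{\Theta x_i}\circ\Theta)\operatorname{Jac}\Theta-\beta_{x_i}$ has zero integral, is supported in $B(x_i,2)$, and is $O(\eta_i)$. By the Poincar\'e inequality and \eqref{sum}, $\sum|\int U\nu_i|\le CX$. We take $\psi=U\circ\Theta^{-1}$ in \eqref{var}. Since $\int|\nabla\psi|^2\le\En(\Sigma)+CX$, we obtain
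\begin{equation}\label{long}
\|\mu'-\sigma\|_*^2\ge-2\int U(\mu-1)-2\sum_i\int U\nu_i-\int|\nabla\psi|^2\ge\|\mu-1\|_*^2-CX .
\end{equation}
With $G=\int g(\cdot,y)\sigma(y)dy$ we have
\[
\iint g\,\mu'\mu'=-2\pi\|\mu'-\sigma\|_*^2+2\int G\mu'-\int G\sigma .
\]
Here $\int G\beta_{\Theta x_i}=G(\Theta x_i)+O(\eta_i)$, because $\nabla^2G=2\pi(\sigma-1)=O(\eta_i)$ on $B(\Theta x_i,1)$. Subtract the same identity for the undeformed configuration, and use \eqref{W}, \eqref{short} and \eqref{long}. For $K_0(x,y)=g(\Theta x,\Theta y)-g(x,y)$ this yields
\begin{equation}\label{comm}
\sum_{i\ne j}K_0(x_i,x_j)\le2\sum_i\int K_0(x_i,y)\,dy-\iint K_0+CX .
\end{equation}
By \eqref{chord}, $K_0(x,y)=K(x,y)+v(x)+v(y)$, where $v=\frac12\log\frac{1+|z|^2}{1+|\Theta z|^2}\le0$. The terms with $v$ contribute $2(N-1)\sum v(x_i)$ to the left side and $2N\sum v(x_i)$ to the right side. Hence \eqref{comm} also holds with $K$ in place of $K_0$.

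The angular mean of $K(z,z')$ is $\frac\tau2\chi(\max(u,u'))$. Therefore
\[
\int K(x,y)\,dy=\frac{\tau N}2\Big(u\chi(u)+\int_u^1\chi\Big)=\frac{\tau t}{2q}\chi(u)+O(\delta)1_\Zo(x),
\qquad\iint K=\frac{\tau t^2}{2q^2}+O(\delta L).
\]
Insert these in \eqref{comm}. The remaining terms $\delta\,n(\Zo)$ and $\tau\sum\chi(u_i)$ are at most $\sum\eta_i\le CX$.
\end{proof}

\subsection{Proof of Theorem \ref{Moment}}
Consider first the smoothed quantity
\[
\tilde h=\frac{t^2}{2q}+\sum_i\chi(u_i)\Big(m_i+\frac q2-t\Big).
\]
By Proposition \ref{Kostlan} with $s=\tau\chi$, the moment $\E e^{\tau\tilde h}$ is the mean over the gas of the exponential of the left side in Lemma \ref{Deform}. Fix $\delta$ so small that $2C_1\delta$ is at most the constant $c$ of Proposition \ref{Local}. The sets $\Zo^+$ and $\Omega^+$ are covered by $CL$ and $CL^2$ unit caps. The inequalities of Cauchy--Schwarz and Jensen then give
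\begin{equation}\label{smooth}
\E\,e^{\tau\tilde h}\le\E\,e^{C_1X}\le e^{CL}\big(\E\,e^{c\En(\Zo^+)}\big)^{1/2}\big(\E\,e^{c\En(\Omega^+)}\big)^{1/(2L)}\le e^{C'L}.
\end{equation}

Next, with $t'=t-q/2$,
\[
h_t(\{i:u_i<a\})\le\tilde h+Y,\qquad Y=\sum_i1_\Zo(u_i)\,|m_i-t'| .
\]
To bound $Y$ we use the independence of the moduli. For $s=\pm\tau$, substitute $u'=e^su/D$ with $D=1+(e^s-1)u$ in the beta integral. This gives
\[
\E\big[1_\Zo(u_i)e^{s(m_i-t')}\,\big|\,m\big]=\E\big[\varphi_s(u_i)\,\big|\,m\big],\qquad
\varphi_s(u')=1_\Zo(u)\,e^{-s(t'+1)}D^{M+2}.
\]
On $\Zo$ we have $(M+2)u=t+O(L)$, and $t=qL^2$. Hence $\log\varphi_s\le C(\tau L+\tau^2L^2)\le C$. For small $\delta$ the function $\varphi_s$ vanishes outside $\Zo^+$. Since the $u_i$ are independent given $m$, and $\varphi_s$ does not depend on $m$,
\[
\E\,e^{\tau Y}\le\E\prod_i\big(1+\varphi_\tau(u_i)+\varphi_{-\tau}(u_i)\big)\le\E\,e^{Cn(\Zo^+)} .
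\]
By \eqref{count} and Young's inequality, $Cn(\Zo^+)\le C'L+c\En(A)$, where $A$ is a bounded neighbourhood of $\Zo^+$. So $\E e^{\tau Y}\le e^{CL}$ by Proposition \ref{Local}. Together with \eqref{smooth} and the Cauchy--Schwarz inequality, this proves the theorem with exponent $\tau/2$.

If $Na$ is bounded, take $\chi=0$, $\Zo=\{u<a\}$, and let $\tau$ be a small constant. Then $\tilde h=t^2/2q$ is bounded, and the estimate of $Y$ goes through with $L=1$. \qed

\section{Truncation and Schmidt coefficients on the sphere}\label{S6}

\subsection{Proof of Theorem \ref{Sphere} A)}
By \eqref{h2}, $d_*\le\max_{0\le l\le M}h(l+q/2)$. For $t=l+q/2$ and $a=t/qN$ we have $h(t)\le h_t(\{i:u_i<a\})$ and $L_a\le2\sqrt N$. Theorem \ref{Moment} and Markov's inequality give
\[
\Pr\{d_*>P\}\le(M+1)\exp\{C\sqrt N-cP/\sqrt N\}.
\]
Absorb the prefactor into $C$ and use \eqref{error}. \qed

\subsection{Proof of Corollary \ref{Cor}}
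For the first claim take $P=C(N+\sqrt N\log(1/\varepsilon))$ and use the bound on the bond dimension after \eqref{euler}. For the second, take $P=CN$, so that $Z\|\Psi_P\|^2$ approximates $Z$ as required. This number is $N!$ times the squared norm of the MPS with the truncated matrices $A_l^n/\sqrt{n!}$. In the monomial basis, each entry of $V_e$ is zero or a product over $j\le P$ of coefficients of the series $e^{p_j/j}(p_j-q)^{k_j}$, so it is computable in polynomial time. Contracting the MPS one orbital at a time takes a number of operations polynomial in $N$ and in the bond dimension. \qed

\subsection{Proof of Theorem \ref{Renyi}}
Let $I=\{i:u_i<a\}$ for the real-space cut, and $I=\{i:m_i\le l\}$ for the orbital cut. In the second case $I$ minimises $h_t$ for $t=qNa$. In both cases Theorem \ref{Moment} therefore gives $\E e^{\tau h_t(I)}\le e^{CL_a}$ with $\tau=c/L_a$.

We now use the counting of edge states, as in \cite{LH,DRR1}. The state $\Psi$ has a fixed particle number and a fixed angular momentum. So $\rho$ splits into blocks with $n$ particles and angular momentum $q\binom n2+d$. The trace of such a block is $\pi_{n,d}=\Pr\{|I|=n,\ d(I)=d\}$. As a function of $z_1,\dots,z_n$, the state is $\Delta(z_1,\dots,z_n)^q$ times a symmetric polynomial. The range of the block thus consists of restrictions to the cap, or projections to the orbitals $0,\dots,l$, of such products with a symmetric factor homogeneous of degree $d$. Its rank is at most $p(d)$.

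Let $\alpha\le\frac12$ and $s=\tau\alpha/(1-\alpha)$. Concavity and H\"older's inequality give
\[
\Tr\rho^\alpha\le\sum_{n,d}p(d)^{1-\alpha}\pi_{n,d}^\alpha
\le\big(\E\,e^{\t h_t(I)}\big)^\alpha\Big|_{\t=\tau}\Big(\sum_{n,d}p(d)\,e^{-sd-s(qn-t)^2/2q}\Big)^{1-\alpha}.
\]
By \eqref{euler} the last sum is at most $(1+\sqrt{2\pi/qs})\,e^{\pi^2/6s}$. Hence $S_\alpha\le CL_a/\alpha$. Since $S_\alpha$ decreases in $\alpha$, this extends to $\alpha<1$. Finally, $j\rho_j^\alpha\le\Tr\rho^\alpha\le e^{CL_a/\alpha}$, and the choice $\alpha=2CL_a/\log j$ gives the bound on $\rho_j$. \qed

\section{Truncation in the plane}\label{S7}

In the plane we show that the largest moduli cannot be too small, and then condition on $m$. Lagrange polynomials were used for planar Coulomb gases in a similar way by Ameur \cite{Am}.

\subsection{Products of the largest moduli}
Let $y_1\le\dots\le y_N$ be the ordered values of $|z_i|^2$, and put
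\[
Q_k=\sum_{i>k}\log\frac{qi}{y_i},\qquad Q=\max_{1\le k\le N}Q_k\ge0 .
\]

\begin{lem}\label{Lagrange}
We have $\E e^{qQ}\le CN^{6q+1}$.
\end{lem}

\begin{proof}
Fix $k$, and let $\Pi(z)=\prod_j(z-z_j)$ and $\gamma_i=z_i^{k-1}/\Pi'(z_i)$. Given the other particles, $z_i$ has density proportional to $|\prod_{j\ne i}(z-z_j)^q|^2$ with respect to $\omega$. This polynomial is monic of degree $M$, so the normalising integral is at least $M!$. Therefore $\E|\gamma_i|^{2q}\le(q(k-1))!/M!$. The partial fraction expansion of $z^{k-1}/\Pi(z)$ gives
\[
|z^k/\Pi(z)|^{1/2}\le\sum_i|\gamma_i|^{1/2}\,|1-z_i/z|^{-1/2}.
\]
Average over the circle $|z|^2=y_k$. The mean of $|1-z_i/z|^{-1/2}$ is bounded by an absolute constant. The mean of the left side is at least its geometric mean, which is $\prod_{i>k}y_i^{-1/4}$. Raising to the power $4q$, we obtain
\[
\E\prod_{i>k}y_i^{-q}\le CN^{4q}\,\frac{(q(k-1))!}{M!}.
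\]
On the other hand,
\[
\prod_{i>k}(qi)^q\le\frac{(q(N+1))!}{(q(k+1))!}\le CN^{2q}\frac{M!}{(q(k-1))!}.
\]
Hence $\E e^{qQ_k}\le CN^{6q}$, and we sum over $k$.
\end{proof}

\subsection{Proof of Theorem \ref{Plane} A)}
For $1\le k<N$, the inequality $x-y\le x\log(x/y)$ and summation by parts give
\[
\sum_{i>k}(qi-y_i)\le q(k+1)Q_k+q\sum_{k<j<N}Q_j\le qNQ .
\]
Let $0<t<qN$ and choose $k=\max(1,\lfloor t/q\rfloor)$. Then
\begin{equation}\label{kink}
\sum_i(y_i-t)_+\ge\sum_{i>k}(qi-t)-qNQ\ge\frac{(qN-t)^2}{2q}-q-qNQ .
\end{equation}

Given $m$, the gamma variable $r_i^2$ is distributed as the $(m_i+1)$th point of a Poisson process of rate one. Let $\xi$ be a Poisson variable of mean $t$. Conditioning on the number of points in $[0,t]$, and using $q\ge2$, we get
\[
\E\big[(r_i^2-t)_+\,\big|\,m\big]=\E_\xi(m_i+1-\xi)_+\le\E_\xi(m_i+q/2-\xi)_+ .
\]
Take the conditional expectation of \eqref{kink}, and compare with the second formula in \eqref{h1} at the point $\xi$. Since $\xi$ has variance $t$,
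\[
\E_\xi h(\xi)\le\frac t{2q}+q+qN\,\E[Q\,|\,m].
\]
By \eqref{h3} with $s=\xi$,
\[
h(t)\le2\E_\xi h(\xi)+t/q\le2N+2q+2qN\,\E[Q\,|\,m].
\]
This holds for every $t\in(0,qN)$, so by \eqref{h2} the right side also bounds $d_*$. Jensen's inequality and Lemma \ref{Lagrange} give $\E e^{d_*/2N}\le CN^{6q+1}$. The claim follows from Markov's inequality and \eqref{error}. \qed

\section{Failure of truncation at low levels}\label{S8}

It remains to prove part B of Theorems \ref{Sphere} and \ref{Plane}.

\subsection{A lower bound for the normalisation}

\begin{lem}\label{Norm}
In both geometries, $Z\ge c^NN^{(q+1)N/2}\prod_{j=0}^{N-1}w_{qj}$.
\end{lem}

\begin{proof}
On the sphere, $Z$ is the mean of the $q$th power of $|\Delta|^2\prod(1-u_i)^{N-1}$ over independent uniform points. Jensen's inequality and integration over the angles give
\[
Z\ge(N!/N^N)^q\prod_{j=0}^{N-1}\binom{N-1}j^{-q}.
\]
For $0<j<N-1$, Stirling's formula gives
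\[
\binom M{qj}\binom{N-1}j^{-q}\ge c\Big(\frac{j(N-1-j)}N\Big)^{(q-1)/2},
\]
and for the two extreme values of $j$ the left side equals one. Multiply over $j$ and use $M+1\ge N$.

In the plane, restrict all variables to the disc $|z|^2\le qN$, and apply H\"older's inequality to $|\Delta|^2e^{-\sum|z_i|^2/q}$. For $j<N$, a $\mathrm{Gamma}(j+1,1)$ variable is at most $N$ with probability at least $\frac12$. Hence
\[
Z\ge(qN)^{-(q-1)N}\Big(N!\,2^{-N}\prod_{j=0}^{N-1}q^{j+1}j!\Big)^q\ge(cN)^N\prod_{j=0}^{N-1}(q^jj!)^q .
\]
Now use $(q^jj!)^q\ge c\,j^{(q-1)/2}(qj)!$ for $j\ge1$.
\end{proof}

\subsection{Proof of Theorems \ref{Sphere} B) and \ref{Plane} B)}
Put $\lambda_i^0=q(i-1)$. Since $d_k\ge0$ and $d_N=0$, the vector $\lambda^0$ majorises $\lambda$. The moments $w_l$ are log-convex, so $\prod w_{\lambda_i}\le\prod w_{\lambda_i^0}$. If $d_*\le P$, then also
\[
\sum_i\big((\lambda^0_i)^2-\lambda_i^2\big)\le2\sum_i\lambda^0_i(\lambda^0_i-\lambda_i)=2q\sum_kd_k\le2qNP .
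\]
By \eqref{lawm} and Lemma \ref{Norm},
\begin{equation}\label{low}
\Pr\{d_*\le P\}\le C^NN^{-(q+1)N/2}\sum_mb_m^2\exp\Big\{\frac1P\sum_i\big(m_i^2-(\lambda_i^0)^2\big)\Big\}.
\end{equation}

We write the sum as an integral over a cylinder. On $\mathbb R\times[0,2\pi)$, with the measure $(\pi P)^{-1/2}dy\,d\theta/2\pi$, consider the functions
\[
\psi_j(y,\theta)=\exp\Big\{ij\theta-\frac{(y-qj)^2}{2qP}\Big\},\qquad0\le j<N .
\]
With $z=e^{y/P+i\theta}$ we have $\psi_j=z^je^{-y^2/2qP-qj^2/2P}$. Integration over the angles shows that the sum in \eqref{low} equals $\int|\det[\psi_j(y_k,\theta_k)]|^{2q}$. The $\psi_j$ are orthogonal with squared norm $\sqrt q$, so $\int|\det|^2=N!\,q^{N/2}$. Moreover $\sum_j|\psi_j|^2\le C\sqrt P$, so Hadamard's inequality gives $|\det|^2\le(C\sqrt P)^N$. The sum is therefore at most $C^NN^NP^{(q-1)N/2}$. Inserting this in \eqref{low} and using \eqref{error} completes the proof. \qed

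\end{document}
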